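\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\title{A small integral model for complements of compact toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a finite union of translated closed subgroups of $T=(S^1)^n$. We give a closed formula for a differential on the first page of the Mayer-Vietoris spectral sequence whose cohomology is $H_*(T-Y,\Z)$. This model works for every arrangement and has the rank of the rational one. We then study when the usual differential $d_1$ suffices at a prime $p$. Under a regularity condition, which holds if all intersections are non-empty and connected, it suffices if $\dim Y<p$ or $n\le p+1$. For every $p$ it can fail when $\dim Y=p$ and $n\le p+3$. In particular, a question of Gorinov and Zakharov has a negative answer, even for connected intersections.
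\end{abstract}

\section{Introduction}

For an arrangement of subtori in $(\mathbb C^*)^n$, the integral cohomology groups of the complement were computed by L.~Moci and R.~Pagaria \cite{MP}. Arrangements in the compact torus $T=(S^1)^n$ first came up in the study of quasi-crystals. P.~Kalugin \cite{Kal} calculated rational invariants of some of them. F.~G\"ahler, J.~Hunton and J.~Kellendonk \cite{GHK} obtained integral results for patterns of small codimension, in some cases up to extension problems.

The general case was taken up by A.~Gorinov and A.~Zakharov \cite{GZ}. Let $T_1,\ldots,T_k\subset T$ be translates of closed subgroups, and let $Y$ be their union. The main theorem of \cite{GZ} gives, for each prime $p$, a complex built from cosimplicial binomial algebras that computes $H_*(T-Y,\Z_{(p)})$. After truncation, the rank contributed by a component $W$ of an intersection is bounded there by $e^{(1+o(1))n\ln n}$. Over $\Q$ a much smaller complex is enough, namely the first page $(M,\delta)$ of the Mayer-Vietoris spectral sequence, to which $W$ contributes $2^{\dim W}$. The authors ask whether $(M,\delta)$ works over $\Z$. They prove that it does if all intersections are path connected and the diagram of their first homology groups lifts to free groups \cite[Theorem 4]{GZ}.

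More recently, G.~Solomadin and A.~Touz\'e \cite{ST} showed that pointed diagrams of tori of dimension at most $e$ are formal over $\Z[1/e!]$. They also showed that the diagram of all tori is not formal over any ring that is not a $\Q$-algebra. The latter result does not produce an arrangement, and does not say whether the groups given by $(M,\delta)$ are ever wrong.

Our first result, Theorem~\ref{model}, is a model over $\Z$ for an arbitrary arrangement. Its underlying group is $M$ itself, and its differential is $\delta$ plus explicit correction terms. Theorem~\ref{range} gives three ranges in which the corrections can be ignored at a prime $p$, in terms of the degree, of $\dim Y$, and of $n$. Theorem~\ref{examples} shows that the first two ranges are optimal for every $p$. The third is optimal for $p=2,3$. For $p\ge5$ we leave one value undecided, $n=p+2$.

Several ingredients are not new. The use of the cohomology of the lattice $\Z^n$ follows \cite{GHK}, and integer-valued polynomials already underlie \cite{GZ}. Separating the rows of a spectral sequence by the multiplication maps of a torus is a classical trick. When all intersections are non-empty and connected, the case $\dim Y<p$ of Theorem~\ref{range} can be deduced from \cite{ST}. For $p=2$, the example of Theorem~\ref{examples}(a) reduces modulo $2$ to Mermin's square, whose topology is discussed in \cite{ORBR}. The example of Theorem~\ref{examples}(b) was suggested by the $K$-theory of lens spaces and by the role of $B\mu_p$ in \cite{ABM}.

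\smallskip
{\bf Organisation of the note.} Section~\ref{results} contains the statements. Theorems~\ref{model} and~\ref{range} are proved in Section~\ref{proofs}, and the examples are constructed in Section~\ref{more}.

\section{Main results and some comments}\label{results}

\subsection{Notation and main results}

{\bf Conventions.} Let $T=\R^n/\Z^n$. The $T_i$ are assumed different from $T$, but need not be connected. Put $T_I=\bigcap_{i\in I}T_i$ and $T_\varnothing=T$. A \emph{layer} is a component of some $T_I$. We identify $H^*(T,\Z)$ with the constant differential forms with integer coefficients.

\smallskip
{\bf Mayer-Vietoris construction.} Given complexes $(C_I,d)$ with compatible maps $C_I\to C_{I'}$ for $I\subset I'$, let $\MV(\{C_I\})$ have $\bigoplus_{|I|=s}C^q_I$ in bidegree $(s,q)$. Its differential is $\delta+(-1)^sd$, where $\delta$ is the usual alternating sum of restrictions. For the singular cochains of the $T_I$, with any coefficients, it computes $H^*(T,Y)\cong H_{n-*}(T-Y)$. The filtration by $s$ gives the spectral sequence
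\begin{equation}\label{ss}
E_1^{s,q}=\bigoplus_{|I|=s}H^q(T_I)\ \Longrightarrow\ H^{s+q}(T,Y).
\end{equation}
Its first page over $\Z$ is $(M,\delta)=\MV(\{H^*(T_I,\Z)\})$.

\smallskip
{\bf A complex of difference operators.} Let $t_1,\ldots,t_n$ be the standard generators of the group ring of $\Z^n$. For a $\Z^n$-module $V$, the Koszul complex
$$\Kos(V)=\Lambda(\xi_1,\ldots,\xi_n)\otimes V,\qquad d=\sum_j\xi_j(t_j-1),$$
computes $H^*(\Z^n,V)$.

Let $W$ be a layer of dimension $r$, and let $\Pi(W)$ be the set of components of its preimage in $\R^n$. Choose an element of $\Pi(W)$, and a basis $b_i=(b_{i1},\ldots,b_{in})$ of $\Z^n$ with $b_1,\ldots,b_r$ tangent to $W$. These choices identify $\Pi(W)$ with $\Z^{n-r}$, with coordinates $y_{r+1},\ldots,y_n$. Let $\Int(W)$ be the $\Z^n$-module of integer-valued polynomial functions on $\Pi(W)$. It does not depend on the choices, and has the basis $\binom y\alpha=\prod_i\binom{y_i}{\alpha_i}$.

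Set $K(W)=\Kos(\Int(W))$, and let $K(T_I)$ be the sum of $K(W)$ over the components $W$ of $T_I$. An inclusion $W'\subset W$ induces an affine map $\Pi(W')\to\Pi(W)$, and hence a map $K(W)\to K(W')$. So $\MV(\{K(T_I)\})$ is defined.

\smallskip
{\bf A contraction.} Let $\eta_1,\ldots,\eta_n$ be the basis of $H^1(T,\Z)$ dual to $b_1,\ldots,b_n$, so that $H^*(W,\Z)=\Lambda(\eta_1,\ldots,\eta_r)$. Put $K'(W)=\Lambda(\eta_1,\ldots,\eta_n)\otimes\Int(W)$, and define $\phi\colon K(W)\to K'(W)$ by $\phi(\xi_{j_1}\cdots\xi_{j_q}f)=\phi_{j_1}\cdots\phi_{j_q}f$, where
$$\phi_j=\sum_i\eta_i\Phi_{ij},\qquad \Phi_{ij}=t_1^{b_{i1}}\cdots t_{j-1}^{b_{i,j-1}}\,\frac{t_j^{b_{ij}}-1}{t_j-1}.$$
At $t_1=\cdots=t_n=1$ the matrix $\Phi$ becomes $(b_{ij})\in GL_n(\Z)$. The operators $t_j-1$ lower the degree of polynomials, so $\phi$ is invertible.

Let $\iota'$ be the inclusion $\Lambda(\eta_1,\ldots,\eta_r)\subset K'(W)$, and let $\pi'$ be the projection that kills all other monomials $\eta_J\binom y\alpha$. For any of these other monomials, let $i$ be the least index greater than $r$ with $i\in J$ or $\alpha_i>0$, and put
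$$h'\left(\eta_J\binom y\alpha\right)=\frac{\partial\eta_J}{\partial\eta_i}\binom y{\alpha+e_i}.$$
Put $h'\iota'=0$. Finally, for a layer $W$ in column $s$, set
$$\iota=\phi^{-1}\iota',\qquad \pi=\pi'\phi,\qquad h=(-1)^s\phi^{-1}h'\phi.$$
Summing over the layers gives maps $\iota,\pi$ between $M$ and $\MV(\{K(T_I)\})$, and an operator $h$ on the latter.

\smallskip
{\bf Results.}

\begin{theorem}\label{model}
For every arrangement, the operator
$$D=\sum_{j=0}^n(-1)^j\,\pi\,\delta\,(h\delta)^j\,\iota$$
is a differential on $M$. Its $j$-th term has bidegree $(j+1,-j)$, and its $0$-th term is the differential $\delta$ of $M$. For every Abelian group $A$, the complex $(M,D)\otimes A$ computes
$$H^*(T,Y,A)\cong H_{n-*}(T-Y,A).$$
\end{theorem}

Let $p$ be a prime. We call the arrangement \emph{$p$-regular} if, for some choice of the origin, every layer contains a point of finite order prime to $p$. If the $T_i$ are subgroups, this holds whenever $p$ divides none of the numbers $|\pi_0(T_I)|$. If all $T_I$ are non-empty and connected, it holds for all $p$. We say that $(M,\delta)$ is \emph{correct at $p$ in degree $j$} if
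$$H^j(M,\delta)\otimes\Z_{(p)}\cong H^j(T,Y,\Z_{(p)}).$$

\begin{theorem}\label{range}
For a $p$-regular arrangement, $(M,\delta)$ is correct at $p$ in all degrees $j\le p$. If moreover $\dim Y\le p-1$ or $n\le p+1$, then it is correct at $p$ in all degrees, and (\ref{ss}) collapses at $E_2$ over $\Z_{(p)}$.
\end{theorem}

\begin{theorem}\label{examples}
In each of the following cases there is a $p$-regular arrangement of $p$-dimensional subgroups of $T$ for which $(M,\delta)$ is not correct at $p$ in degree $p+1$:
\begin{enumerate}
\item[(a)] $p$ is any prime and $n=2p$; here all $T_I$ can be taken connected;
\item[(b)] $p$ is odd and $n=p+3$;
\item[(c)] $p=3$ and $n=5$.
\end{enumerate}
Such arrangements also exist for all larger $n$.
\end{theorem}

Applying Theorem~\ref{range} to all primes, and Theorem~\ref{examples}(a) to $p=2$, we find when the lifting hypothesis of \cite[Theorem 4]{GZ} can be removed.

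\begin{cor}
The complex $(M,\delta)$ computes $H_*(T-Y,\Z)$ for all arrangements in $(S^1)^n$ with non-empty connected intersections if and only if $n\le3$.
\end{cor}

\subsection{Comments}

{\bf Size of the model.} A component $W$ of $T_I$ contributes $2^{\dim W}$ to the rank of $(M,D)$, exactly as in the rational case. The maps $\phi^{\pm1}$, $h'$ and $\delta$ do not increase $|J|+|\alpha|$. So the formula for $D$ involves only the monomials with $|J|+|\alpha|\le n$, and $D$ is a sum of products of finite integer matrices.

\smallskip
{\bf The regularity condition.} It cannot be omitted from Theorem~\ref{range}. The circles $y=0$ and $y=px$ cut $(S^1)^2$ into $p$ open discs. However, the row $q=1$ of $M$ is a map $\Z^2\to\Z^2$ of determinant $\pm p$, so $H^*(M,\delta)$ has $p$-torsion.

Without regularity, (\ref{ss}) need not collapse either. Take the subtori $x=0$, $x+py=0$ and $x+pz=0$ of $(S^1)^3$. The complement is a disjoint union of open cubes, so $H^2(T,Y,\Z)=0$. The element $(0,-dy,-dz)$ of $M^{1,1}$ equals $\frac1p\delta(dx)$. It is a cocycle, and it is not a coboundary because $\delta$ is injective on $H^1(T,\Z)$. Hence $E_2^{1,1}\ne0$, and $d_2\colon E_2^{1,1}\to E_2^{3,0}$ is non-zero.

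\smallskip
{\bf What remains open.} We do not know whether $(M,\delta)$ is correct at $p$ for all $p$-regular arrangements when $n=p+2$ and $p\ge5$. Theorems~\ref{range} and~\ref{examples} decide all other pairs $(n,p)$.

\section{Proofs of Theorems~\ref{model} and~\ref{range}}\label{proofs}

{\bf The perturbation lemma.} We use it in the following form, see \cite{Cr}. Let $(C,d)$ be a complex and $H$ a complex with zero differential. Let $\iota\colon H\to C$ and $\pi\colon C\to H$ be chain maps with $\pi\iota=1$ and $1-\iota\pi=dh+hd$. Suppose that $(d+\delta)^2=0$ and that $h\delta$ is nilpotent. Then $\sum_j(-1)^j\pi\delta(h\delta)^j\iota$ is a differential on $H$, and the resulting complex is quasi-isomorphic to $(C,d+\delta)$.

\medskip
{\bf Proof of Theorem~\ref{model}.} Let $W$ be a layer and $\tilde W$ its preimage in $\R^n$. There are maps, natural with respect to inclusions of layers,
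\begin{equation}\label{zigzag}
C^*(W)\longrightarrow\Kos(C^*(\tilde W))\longleftarrow\Kos(\Map(\Pi(W),\Z))\longleftarrow K(W).
\end{equation}
The group $\Z^n$ acts freely on the singular simplices of $\tilde W$. So each $C^q(\tilde W)$ is a coinduced module with invariants $C^q(W)$, and the first map is a quasi-isomorphism. So is the second, since the components of $\tilde W$ are contractible.

For the third map we compute $H^*(\Z^n,-)$ using the basis $b_i$. The Koszul differential becomes
$$d'=\sum_i\eta_i(t^{b_i}-1)=\sum_{i>r}\eta_i\Delta_i,$$
where $\Delta_i$ is the forward difference in $y_i$. Both for arbitrary functions and for integer-valued polynomials in $y_i,\ldots,y_n$, the operator $\Delta_i$ is surjective, and its kernel consists of the functions independent of $y_i$. By induction on $i$, the cohomology is $\Lambda(\eta_1,\ldots,\eta_r)$ in both cases. So the third map is a quasi-isomorphism, and $\MV(\{K(T_I)\})$ computes $H^*(T,Y,\Z)$.

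The telescoping identity $t^{b_i}-1=\sum_j\Phi_{ij}(t_j-1)$ shows that $\phi d=d'\phi$. The complex $(K'(W),d')$ is the tensor product of $\Lambda(\eta_1,\ldots,\eta_r)$ and the one-variable complexes $\binom{y_i}a\mapsto\eta_i\binom{y_i}{a-1}$ for $i>r$. Each of these is contracted onto the constants by $\eta_i\binom{y_i}a\mapsto\binom{y_i}{a+1}$, and $h'$ is the standard tensor product of these contractions. Thus $d'h'+h'd'=1-\iota'\pi'$.

Now apply the perturbation lemma to $\MV(\{K(T_I)\})$, with the differential $(-1)^sd$ perturbed by $\delta$. The operator $h\delta$ has bidegree $(1,-1)$, so it is nilpotent. Hence $D^2=0$, and $(M,D)$ computes $H^*(T,Y,\Z)$. Since $M$ is free, the universal coefficient theorem gives the claim for every $A$.

It remains to identify the $0$-th term. On the constant elements $\Lambda(\xi_1,\ldots,\xi_n)\subset K(W)$ we have $\phi(\xi_j)=\sum_ib_{ij}\eta_i=dx_j$. So on these elements $\pi$ is the restriction $H^*(T)\to H^*(W)$. The map $\iota$ takes values in the constants, and the maps $K(W)\to K(W')$ are the identity on them. Therefore $\pi\delta\iota$ is the differential $\delta$ of $M$. $\square$

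\medskip
{\bf Separating the rows.} In the rest of this section the coefficients are $\Z_{(p)}$.

\begin{lemma}\label{weights}
Suppose the arrangement is $p$-regular.
\begin{enumerate}
\item[(i)] The differentials $d_r$, $r\ge2$, of (\ref{ss}) have finite image. Those that start in a row $q\le p-1$ vanish.
\item[(ii)] If $E_\infty^{j-q,q}$ is free for all $q\ge p$, then $H^j(T,Y)\cong\bigoplus_qE_\infty^{j-q,q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $N$ prime to $p$ such that every layer contains a point killed by $N$. For $m>1$ with $m\equiv1\pmod N$, multiplication by $m$ maps each layer to itself. It induces an operator $\psi_m$ on (\ref{ss}), which is multiplication by $m^q$ on row $q$. A differential from row $q$ to row $q'\neq q$ is therefore killed by $m^q-m^{q'}$. The residue of $m$ modulo $p$ is arbitrary, and $1,x,\ldots,x^{p-1}$ are distinct functions on $\F_p$. So for distinct $q,q'\le p-1$, some $m^q-m^{q'}$ is a unit. This proves (i).

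Let $H'\subset H^j(T,Y)$ be the term of the filtration whose graded pieces lie in the rows $q\le p-1$. The quotient by $H'$ is free, so it splits off. Let $\mathfrak a_q$ be the ideal generated by all $\psi_m-m^q$ in the polynomial ring over $\Z_{(p)}$ on the commuting symbols $\psi_m$. The ideals $\mathfrak a_0,\ldots,\mathfrak a_{p-1}$ are pairwise comaximal, and $\mathfrak a_q$ kills the graded piece of $H'$ in row $q$. By the Chinese remainder theorem, $H'$ is the direct sum of its graded pieces.
\end{proof}

{\bf Proof of Theorem~\ref{range}.} In total degree at most $p$, the only term with $q\ge p$ is $E^{0,p}$. By Lemma~\ref{weights}(i), $E_\infty^{0,p}$ has finite index in the free module $E_2^{0,p}$, and $E_\infty=E_2$ at the other places of these degrees. Lemma~\ref{weights}(ii) gives the first assertion.

For the second, it suffices to show that the rows $q\ge p$ of $E_2$ are free and support no differentials. If $q>\dim Y$, row $q$ consists of $H^q(T)$ in column $0$. This module is free, and it survives because $H^q(T,Y)\to H^q(T)$ is onto. This settles the case $\dim Y\le p-1$. If $n\le p+1$, only the row $q=n-1$ remains to be considered.

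Let $W_1,\ldots,W_l$ be the layers of dimension $n-1$, and let $\chi_j$ be a primitive character that is constant on $W_j$. In the columns $s\ge1$, each $W_j$ contributes to row $n-1$ the cochain complex of the simplex $\{i:W_j\subset T_i\}$. So $E_2^{s,n-1}=0$ for $s\ge2$, while $E_2^{0,n-1}$ and $E_2^{1,n-1}$ are the kernel and cokernel of
$$H^{n-1}(T)\longrightarrow\bigoplus_jH^{n-1}(W_j).$$
By Poincar\'e duality, this is the localisation of the map $\chi\colon\Z^n\to\Z^l$, $v\mapsto(\chi_j(v))$.

The kernel is free. If $v\in\Z^n$ is non-zero and $\chi(v)=0$, the circle with direction $v$ is parallel to all $W_j$. The other layers in $Y$ have codimension at least $2$, so a generic translate of this circle misses $Y$. Its dual class vanishes on $Y$. Hence $E_2^{0,n-1}$ survives.

Triangulate $Y$ so that the layers are subcomplexes. A cochain supported on one top-dimensional simplex of $W_j$ is a cocycle. It restricts to a generator on $W_j$ and to zero on the other $W_{j'}$. Hence $H^{n-1}(Y)\to\bigoplus_jH^{n-1}(W_j)$ is onto, and $E_2^{1,n-1}$ survives.

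Finally, let $\chi_1,\ldots,\chi_r$ be a maximal independent subset of the $\chi_j$. Then $W_1\cap\cdots\cap W_r$ is a coset of the group $G=\bigcap_{j\le r}\ker\chi_j$, and is a union of layers. By regularity, every component of $G$ contains a point of order prime to $p$, so $p$ does not divide $|\pi_0(G)|$. This number is the greatest common divisor of the maximal minors of $(\chi_1,\ldots,\chi_r)$. So the cokernel of $\chi$ has no $p$-torsion. $\square$

\section{Proof of Theorem~\ref{examples}}\label{more}

All three examples rest on the following criterion.

\begin{lemma}\label{criterion}
Suppose the arrangement is $p$-regular, and some $\omega\in H^p(T,\F_p)$ vanishes on every $T_i$ but not on $Y$. Then $(M,\delta)$ is not correct at $p$ in degree $p+1$.
\end{lemma}
\begin{proof}
In the spectral sequence (\ref{ss}) over $\F_p$, the class $\omega$ lies in $E_2^{0,p}$ and does not survive. So $\dim H^p(T,Y,\F_p)<\dim H^p(M\otimes\F_p,\delta)$. By the universal coefficient theorem, $(M,\delta)$ is not correct at $p$ in degree $p$ or in degree $p+1$. Theorem~\ref{range} excludes the first possibility.
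\end{proof}

The hypothesis is preserved under the embedding $T\subset T\times S^1$. This gives the last assertion of the theorem.

\subsection{Connected intersections}

Let $T$ have coordinates $t,x_1,\ldots,x_{2p-1}$, and let $J$ run over the $(p-1)$-element subsets of $\{1,\ldots,2p-1\}$. Call an index $c\notin J$ \emph{even} or \emph{odd} according to the parity of the number of elements of $J$ less than $c$. Let $a_J$ be the number of even indices; the number of odd ones is $p-a_J$.

Define $T_J^+$ by $x_c=t$ for even $c$ and $x_c=0$ for odd $c$. Define $T_J^-$ by interchanging the two cases. Every intersection of these $p$-dimensional subgroups is obtained by equating some of $0,t,x_1,\ldots,x_{2p-1}$, so it is connected. Put
$$\omega=\sum_{|K|=p}dx_K-\sum_Ja_J\,dt\wedge dx_J.$$
We have $dx_{J\cup\{c\}}=\pm dx_c\wedge dx_J$, with the plus sign exactly for even $c$. Hence
$$\omega|_{T_J^+}=0,\qquad \omega|_{T_J^-}=-p\,dt\wedge dx_J.$$

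Let $Q_J^\pm$ be the face of the cube $[0,1]^{2p-1}$ obtained by putting $t=1$ in the equations of $T_J^\pm$, oriented by $dx_J$. We claim that $\zeta=\sum_J(Q_J^+-Q_J^-)$ is a cycle. Project the cube onto a zonotope in $\R^p$ by $e_c\mapsto v_c=(1,c,\ldots,c^{p-1})$. Any $p$ of the $v_c$ are independent, and $\det(v_c,v_J)>0$ exactly for even $c$. So $Q_J^\pm$ is the face on which $\pm\det(-,v_J)$ is maximal. The union of these faces projects homeomorphically onto the boundary of the zonotope, and $\zeta$ corresponds to its fundamental cycle.

Let $z$ be the image in $T$ of the cone $\{(t,tx):0\le t\le1,\ x\in\zeta\}$. It lies in $Y$. Its boundary is the image of $\zeta$, which is zero because $Q_J^+$ and $Q_J^-$ differ by an integer translation. The integral of $dt\wedge dx_J$ over the cone on $Q_J^-$ is $\int_0^1t^{p-1}dt=1/p$. Therefore
$$\int_z\omega=\binom{2p-1}{p-1}\equiv1\pmod p.$$
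Lemma~\ref{criterion} proves (a). $\square$

\subsection{\boldmath An arrangement with $n=p+3$}\label{cycle}

Let $p$ be odd and $m=p+3$. Arrange the vertices $1,\ldots,m$ in a cycle $\Sigma$. Let $\Delta$ be the simplicial complex whose facets are the complements of the non-adjacent pairs of vertices. The facets have $p+1$ elements, and every set of at most $p$ vertices is a face.

Put $(\tau_1,\ldots,\tau_m)=(0,0,1,1,2,2,\ldots)$. The non-zero differences of the $\tau_v$ are less than $p$ in absolute value, so they divide $N=(p-1)!$. Put $\ell_v=(1,\tau_v)$, and define
$$a(x)=(a_1(x),a_2(x))=\sum_vx_v\ell_v.$$
We denote the forms $da_1,da_2$ by $a_1,a_2$ as well.

\smallskip
{\bf The arrangement.} Let $T'=(S^1)^m$ and
$$T=\{(x,y)\in T'\times S^1: a_1(x)=py\}.$$
This is a torus of dimension $p+3$. Let $\rho\colon T\to T'$ be the projection. For each facet $J$ of $\Delta$, take the $p$-dimensional subgroups
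$$A_J=\{(x,y)\in T: x\in(S^1)^J,\ y=0\},\qquad B_J=\{(x,y)\in T:x\in(S^1)^J,\ a_2(x)=2y\}.$$

A subgroup defined by integer linear equations has a number of components prime to $p$ if and only if the equations have the same rank over $\Q$ and over $\F_p$. An intersection of our subgroups is given, on some $(S^1)^J\times S^1$, by $a_1=py$ and one or both of $y=0$ and $a_2=2y$. With one of them, the rank over both fields is $2$ if $J\ne\varnothing$ and $1$ otherwise. With both, the ranks agree because distinct $\tau_v$ are distinct modulo $p$. So the arrangement is $p$-regular.

\smallskip
{\bf The class $\omega$.} Call a face of $\Delta$ \emph{wide} if $\tau$ is not constant on it. Let $P$ be the order complex of the wide faces. It is a $(p-1)$-dimensional subcomplex of the barycentric subdivision of $\Delta$.

We use combinatorial Alexander duality \cite{BT}: if $X$ is a complex on a ground set of size $e$, and $X^\vee$ consists of the complements of its non-faces, then $\tilde H_i(X)\cong\tilde H^{e-3-i}(X^\vee)$. Since $\Delta^\vee=\Sigma$, we get $H_{p-1}(\Delta)\cong\Z$. A non-empty face $J$ that is not wide is a vertex or an adjacent pair. Its link is dual to the path $\Sigma-J$, and so is acyclic. Delete these faces from the face poset in order of increasing size. At each step the link of the deleted element is the subdivided link of $J$, so the homology does not change. Thus $H_{p-1}(P)\cong H_{p-1}(\Delta)$.

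Let $\sigma$ generate $H_{p-1}(P)$, and choose an integral simplicial cocycle $c$ on $\Delta$ with $c(\sigma)=1$. Put
$$\omega=\sum_{|K|=p}c(K)\,dx_K\in H^p(T',\Z).$$
The cocycle condition says that $a_1\wedge\omega=0$ on $\R^J$ for every face $J$. Contracting with $e_v$ for some $v\in J$, we see that
\begin{equation}\label{divisible}
\text{on $\R^J$, the form $\omega$ is the product of $a_1$ and an integral form.}
\end{equation}
Since $\rho^*a_1=p\,dy$, the class $\rho^*\omega$ vanishes modulo $p$ on all $A_J$ and $B_J$. We must show that it does not vanish modulo $p$ on $Y$.

\smallskip
{\bf A family of cones.} For each wide face $J$, choose a homomorphism $s_J\colon\Z^2\to\Z^J$ with $a\circ s_J=N\cdot\mathrm{id}$. For $w\in\Z^2$, let $f_w\colon P\to\R^m$ be affine on simplices and send the vertex $J$ to $s_J(w)$. Then $f_w$ is additive in $w$. It maps a simplex with largest element $J$ into $\R^J\cap a^{-1}(Nw)$.

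Put $G_J=\{x\in(S^1)^J:a(x)=0\}$, and let $F\subset T'$ be the union of the $G_J$ over the wide faces. Then $\dim F\le p-1$. Modulo $\Z^m$, the map $f_w$ takes $P$ to $F$ and all vertices of $P$ to $0$. The cone $\{\lambda f_w(\sigma):0\le\lambda\le1\}$ defines a class $\kappa(w)\in H_p(T',F)$ with $\partial\kappa(w)=f_{w*}\sigma$.

\begin{lemma}\label{cones}
\begin{enumerate}
\item[(i)] For $w=(w_1,w_2)$ we have $\int_{\kappa(w)}\omega=(Nw_1)^p/p!$.
\item[(ii)] All $p$-fold finite differences of the function $w\mapsto f_{w*}\sigma\in H_{p-1}(F)$ vanish.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Realise $\Delta$ in $\R^m$ with vertices $e_v$, and let $b\colon P\to\R^m$ be the inclusion. The straight-line homotopy from $f_w$ to $Nw_1b$ keeps each simplex in a subspace $\R^J\cap\{a_1=Nw_1\}$. On these subspaces $\omega$ vanishes by (\ref{divisible}). By Stokes' theorem we may replace $f_w$ by $Nw_1b$. For the same reason we may then replace $\sigma$ by a homologous simplicial cycle of $\Delta$. The integral of $\omega$ over the cone on the simplex $K$ is $c(K)/p!$, and (i) follows.

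(ii) Fix $u_0,\ldots,u_p\in\Z^2$. Let $X\subset P^{p+1}$ be the union of the powers $\beta^{p+1}$ over the simplices $\beta$ of $P$. For $S\subset\{1,\ldots,p\}$ define
$$g_S\colon X\to F,\qquad g_S(x_0,\ldots,x_p)=f_{u_0}(x_0)+\sum_{i\in S}f_{u_i}(x_i).$$
The sum lies in $F$ because each $G_J$ is a group. On the diagonal, $g_S$ equals $f_w$ with $w=u_0+\sum_{i\in S}u_i$.

By cellular approximation, the diagonal image of $\sigma$ is homologous in $X$ to a singular cycle each of whose simplices lies in a cell $\beta_0\times\cdots\times\beta_p$ of dimension at most $p-1$. In such a cell, some $\beta_i$ with $i\ge1$ is a vertex, so $g_S=g_{S\cup\{i\}}$ on it. Hence $\sum_S(-1)^{|S|}g_{S*}$ kills this cycle, which is the assertion.
\end{proof}

{\bf A cycle modulo $p$.} Put
$$\theta=\sum_{j=0}^p(-1)^{p-j}\binom pj\kappa(j,2).$$
By Lemma~\ref{cones}(ii) we have $\partial\theta=0$. Since $\dim F<p$, the group $H_p(T')$ embeds in $H_p(T',F)$ with any coefficients, so $\theta\in H_p(T')$. By Lemma~\ref{cones}(i), $\int_\theta\omega=N^p$. Moreover,
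$$\theta\equiv\kappa(p,2)-\kappa(0,2)\pmod p.$$

Identify $F$ with $F\times\{0\}\subset Y$. The cone $\kappa(0,2)$ lifts to $\bigcup A_J$ by setting $y=0$. The cone $\kappa(p,2)$ lifts to $\bigcup B_J$ by setting $y=\lambda N$. Both lifts have boundary in $F$. Their difference is a class in $H_p(Y,F)$ whose boundary vanishes modulo $p$, so it comes from some $z\in H_p(Y,\F_p)$. Then $\rho_*z$ is the reduction of $\theta$, and $\langle\rho^*\omega,z\rangle=N^p\ne0$ in $\F_p$. Lemma~\ref{criterion} proves (b). $\square$

\subsection{\boldmath The case $p=3$, $n=5$}

We project the previous example along a circle. Now $m=6$ and $\tau=(0,0,1,1,2,2)$. Put
$$\mu=(-1,-1,-4,2,-1,2).$$
Then $a(\mu)=(-3,0)$, and $\mu_v\equiv-1\pmod3$ for all $v$. The map $\gamma(x,y)=x+\mu y$ takes $T$ to the $5$-torus $\bar T=\{u\in T':a_1(u)=0\}$. For each facet $J$, define subgroups of $\bar T$ by
$$\bar A_J=\{u_v=0\text{ for }v\notin J\},\qquad\bar B_J=\{2u_v=\mu_va_2(u)\text{ for }v\notin J\}.$$
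They have dimension $3$. The map $\gamma$ takes $A_J$ to $\bar A_J$ and $B_J$ to $\bar B_J$, with kernels of order at most $2$.

\smallskip
{\bf The class.} By Lemma~\ref{criterion} and Section~\ref{cycle}, it suffices to prove that the new arrangement is $3$-regular and that $\gamma^*\omega=\rho^*\omega$ in $H^3(Y,\F_3)$. We start with the latter, and work modulo $3$. Writing $i$ for contraction, we have $\gamma^*\omega=\omega+dy\wedge i_\mu\omega$.

Write $a_1\wedge\omega=i_\xi(dx_1\wedge\cdots\wedge dx_6)$ for a bivector $\xi$. By the cocycle condition, $\xi$ is supported on the adjacent pairs. Since $a_1\wedge a_1\wedge\omega=0$, it is a multiple of $\sum_ve_v\wedge e_{v+1}$. As $\tau_{v+1}-\tau_{v-1}\equiv1$ for all $v$, the contraction of $\xi$ with $a_2$ is a multiple of $\mu$. Hence $i_\mu(a_1\wedge a_2\wedge\omega)=0$. Because $a(\mu)\equiv0$, it follows that $i_\mu\omega$ lies in the ideal generated by $a_1$ and $a_2$.

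On $T$ we have $a_1=3dy\equiv0$. The class $dy\wedge a_2$ vanishes on $Y$, since $(y,a_2)$ maps $Y$ to a union of two circles. So $\gamma^*\omega=\rho^*\omega$ on $Y$.

\smallskip
{\bf Regularity.} We compare ranks over $\Q$ and over $\F_3$. Over both fields we may introduce $y=a_2(u)/2$. An intersection is then given by
$$u_v=\mu_vy\quad(v\in S),\qquad u_v=0\quad(v\in S'),\qquad a(u)=(0,2y),$$
where $S$ and $S'$ are unions of non-adjacent pairs. If $S\cap S'\neq\varnothing$, then $y=0$ and the ranks agree as in Section~\ref{cycle}. Otherwise let $R$ be the complement of $S\cup S'$. We need the rank of the vectors
$$\ell_v\quad(v\in R),\qquad\nu=\sum_{v\in S}\mu_v\ell_v-(0,2).$$

If $S$ or $S'$ is empty, then modulo the $\ell_v$ with $v\in R$, the vector $\nu$ equals $(0,-2)$ or $(-3,-2)$. The rank modulo $3$ is then maximal. It is also maximal if $\tau$ is not constant on $R$. In the remaining cases $S$ and $S'$ have at least two elements each, and neither is a set of two or three consecutive vertices. Modulo $3$,
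$$\nu\equiv\Bigl(-|S|,\ 1-\sum_{v\in S}\tau_v\Bigr),\qquad\det(\ell_r,\nu)\equiv1-\sum_{v\in S}(\tau_v-\tau_r).$$
If $|R|=2$, then $S$ has one element with each of the two other values of $\tau$, and the determinant is $1$. If $|R|\le1$, these formulas show that the rank modulo $3$ can fail to be maximal only in two situations.
\begin{itemize}
\item The set $S$ is $\{1,2,4\}$, $\{3,4,6\}$ or $\{2,5,6\}$. In each case $\nu=0$ over $\Z$.
\item We have $R=\{r\}$ and $S=\{r',v\}$, where $\tau_{r'}=\tau_r$ and $v$ is the even vertex with $\tau_v\equiv\tau_r+1$. Then $\det(\ell_r,\nu)=\mu_v(\tau_v-\tau_r)-2=0$ over $\Z$ for $v=2,4,6$.
\end{itemize}
So the two ranks always agree. This proves (c), and completes the proof of Theorem~\ref{examples}. $\square$

\end{document}
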